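\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ls}{\mathtt{L}}
\newcommand{\Rs}{\mathtt{R}}

\title[Subword property and universal Pieri coefficients]{A subword property and universal Pieri coefficients for forest polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 05E14, 06A07, 68Q17}

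\begin{document}

\begin{abstract}
This article describes the order on indexed forests generated by the Monk rule for forest polynomials. We prove a subword property: one forest lies below another exactly when it embeds by moving nodes to ancestors, with every left or right edge sent to a path that contains a step of the same kind. We then show that the Pieri coefficients are universal. After a polynomial-time change of input, every function in $\sP$ is the coefficient of a forest polynomial in the product of another one with an elementary, or a complete homogeneous, symmetric polynomial. Deciding whether such a coefficient is nonzero is $\NP$-complete, and so is comparing two forests. The same construction gives intervals whose maximal chains fall into exponentially many flip classes. These intervals are neither shellable nor Cohen--Macaulay, which disproves a conjecture of Bansal.
\end{abstract}

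\maketitle

\section{Introduction}

Much of classical Schubert calculus is organized by a single poset. Monk's formula~\cite{Monk} multiplies a Schubert polynomial by $x_1+\cdots+x_i$, and the terms that appear generate the Bruhat order. The subword property describes this order without reference to covers, and the tableau criterion compares two permutations in polynomial time~\cite[Chapter~2]{BB}. Its intervals are shellable~\cite{BW}. The Pieri formulas~\cite{Sottile} are read off from its chains, and all their coefficients are $0$ or $1$. General structure constants are much harder, and counting rules for them have appeared only recently~\cite{Lam,Flags}. Even so, their vanishing can be decided in probabilistic polynomial time~\cite{PR}.

The quasisymmetric theory replaces permutations by binary forests. The forest polynomials $\fP_F$ of Nadeau and Tewari~\cite{NT} form a basis of $\Z[x_1,x_2,\dots]$, and Nadeau, Spink, and Tewari~\cite{NST} characterized them by an analogue of divided differences. They descend to a basis of the quasisymmetric coinvariant ring of~\cite{ABB}, which is the cohomology ring of the quasisymmetric flag variety~\cite{QFl}. Their structure constants are nonnegative~\cite[Theorem~6.3]{NT}, and Samuel~\cite{Samuel} has given a rule for them in terms of RC graphs.

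Two recent papers pursue the parallel with Bruhat order. The forest Monk rule is multiplicity-free~\cite[Theorem~7.4]{NST}, and Bai, Li, and Wang~\cite{BLW} describe its terms by Tamari moves. They express the Pieri coefficients as numbers of chains of such moves, and they exhibit a coefficient equal to $2$. Bansal~\cite{Bansal} studies the order $\leq$ generated by the Monk rule, under the name quasisymmetric Bruhat order. He proves that its finite windows are strongly Sperner and classifies its Boolean lower intervals. He also conjectures that every lower interval is shellable~\cite[Conjecture~C]{Bansal}.

This leaves three basic questions. When is $F\leq G$? How complicated can a Pieri coefficient be? Do the intervals have the topology of Bruhat intervals? We answer all three. The first answer is a direct counterpart of the classical subword property.

\begin{theorem}[Subword property, Theorem~\ref{thm:subword}]
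We have $F\leq G$ if and only if there is an injective map $\varphi$ from the internal nodes of $F$ to those of $G$ such that
\begin{enumerate}
\item every leaf under $x$ in $F$ lies under $\varphi(x)$ in $G$;
\item if $y$ is the left (right) child of $x$, then $\varphi(y)$ lies below $\varphi(x)$, and the path between them contains a left (right) step.
\end{enumerate}
\end{theorem}

On the other two questions the theories differ as much as they can. Call a forest a zigzag if its internal nodes form one downward path. The flip graph of an interval joins two maximal chains when they differ in one element.

\begin{theorem}[Universality, Theorem~\ref{thm:universal}]\label{thm:intro2}
Let $f$ be any function in $\sP$. From an input $\sigma$ one can compute, in polynomial time, an indexed forest $F$, a zigzag $G$ and integers $i,r$ such that
\begin{enumerate}
\item the coefficient of $\fP_G$ in $\fP_F\,e_r(x_1,\dots,x_i)$ equals $f(\sigma)$;
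\item $F\leq G$ if and only if $f(\sigma)>0$;
\item the flip graph of $[F,G]$ has at least $f(\sigma)$ connected components.
\end{enumerate}
The same statement holds with $h_r$ in place of $e_r$.
\end{theorem}

Thus the chains in the Pieri rule of~\cite{BLW} can count anything that has efficiently checkable witnesses. By~\cite[Theorem~1.1]{Flags}, this includes all Schubert structure constants. Unless $\mathsf{P}=\NP$, the Pieri rule cannot be replaced by an efficiently computable formula, and the order has no tableau criterion. Unless $\NP=\mathsf{coNP}$, the vanishing of forest structure constants is not governed by any efficiently checkable family of inequalities of Horn type. Part (3) has an unconditional consequence.

\begin{theorem}[Failure of shellability, Theorem~\ref{thm:shell}]
For each $n\geq1$ there is an interval $[F,G]$ of rank $12n+4$, with $G$ a zigzag, whose flip graph has at least $\binom{2n}{n}$ components. The lower interval $[\varnothing,G]$ is not shellable, and it is not Cohen--Macaulay over any field.
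\end{theorem}

Example~\ref{ex:small} records a much smaller failure: an interval of rank three whose proper part consists of two disjoint hexagons.

Our starting point is a formula for forest coefficients, Theorem~\ref{thm:coeff}. It is a static form of the parking procedure behind the product rule of Nadeau and Tewari~\cite{NT}. We claim no novelty for that rule, and we include a short proof because we need this particular form. The subword property comes from a sorting argument, which converts an arbitrary embedding into a term of the formula. To separate flip classes, we show that one flip moves an embedding by a bounded amount. The flavor of these results has precedents. Iterated shuffle problems for words are $\NP$-complete~\cite{WH}, and the permutation pattern poset has an $\NP$-complete order relation~\cite{BBL} and disconnected intervals~\cite{MS}. We do not use those results.

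The article is arranged as follows. Section~\ref{sec:2} fixes notation. Section~\ref{sec:3} proves the coefficient formula. Section~\ref{sec:4} proves the subword property and relates embeddings to maximal chains. Section~\ref{sec:5} proves universality and disproves the shellability conjecture.

\section{Preliminaries}\label{sec:2}

This section collects the definitions and the known facts that are used below. We follow the notation of~\cite{BLW} where possible.

\subsection{Indexed forests}

\begin{definition}
An \textbf{indexed forest} is an infinite sequence of planar binary trees, all but finitely many of them trivial, whose leaves are numbered $1,2,\dots$ from left to right. A \textbf{node} always means an internal node. We write $v\in F$ for a node of $F$, and $|F|$ for the number of nodes. The left and right children of $v$, when they are nodes, are $v_L$ and $v_R$. The edges from $v$ to them are a \textbf{left step} and a \textbf{right step}. A node with no such child is \textbf{terminal}.
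\end{definition}

Roots are drawn on top, so that $u$ is \textbf{above} $v$ when it is a proper ancestor of $v$. An \textbf{upper set} is a set of nodes closed under taking ancestors.

\begin{definition}
The \textbf{key} $\gamma(v)$ of a node $v$ is the number of the rightmost leaf in its left subtree. We let $I(v)$ be the set of keys of $v$ and of the nodes below it.
\end{definition}

The following facts are immediate, and we use them freely.
\begin{itemize}
\item Keys are distinct, and $I(v)$ is an interval of integers. It consists of $I(v_L)$, $\gamma(v)$ and $I(v_R)$, in this order.
\item For $u$ below $v$, we have $\min I(u)=\min I(v)$ exactly when the path from $v$ to $u$ has only left steps. The same holds for maxima and right steps.
\item If $u$ and $v$ are incomparable, then some integer lies strictly between $I(u)$ and $I(v)$.
\item An indexed forest is the same as a finite set of positive keys, together with a binary search tree on each of its maximal intervals.
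\end{itemize}

\begin{definition}
A \textbf{zigzag} is a forest whose nodes form one downward path. Its \textbf{word} in the symbols $\Ls,\Rs$ lists the steps of that path from the top. A zigzag is determined by its word and its smallest key.
\end{definition}

\subsection{Forest polynomials and their order}

\begin{definition}[\cite{NT}]
The \textbf{forest polynomial} of $F$ is $\fP_F=\sum_\kappa\prod_{v\in F}x_{\kappa(v)}$. The sum is over maps $\kappa:F\to\Z_{>0}$ such that
\[
\kappa(v)\leq\gamma(v),\qquad \kappa(v)\leq\kappa(v_L),\qquad \kappa(v)<\kappa(v_R).
\]
\end{definition}

The usual bound is $\kappa(v)\leq\min I(v)$. It is equivalent to ours, since $\kappa$ weakly increases along left steps. Put
\[
R_if=f(x_1,\dots,x_{i-1},0,x_i,x_{i+1},\dots),\qquad T_if=\frac{R_{i+1}f-R_if}{x_i}.
\]
If $F$ has a terminal node with key $i$, let $F/i$ be obtained by deleting that node and lowering the larger keys by one.

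\begin{theorem}[\cite{NT,NST}]
The polynomials $\fP_F$ form a basis of $\Z[x_1,x_2,\dots]$. We have $T_i\fP_F=\fP_{F/i}$ if $i$ is the key of a terminal node of $F$, and $T_i\fP_F=0$ otherwise.
\end{theorem}

Write $[\fP_G]f$ for a coefficient in this basis. If $i$ is the key of a terminal node of $G$, then
\begin{equation}\label{eq:trim}
[\fP_G]f=[\fP_{G/i}]\,T_if.
\end{equation}

\begin{definition}[\cite{Bansal,BLW}]
Let $\omega_i=x_1+\cdots+x_i$. We write $F\lessdot G$ if $[\fP_G]\,\omega_i\fP_F\neq0$ for some $i$. The partial order $\leq$ is generated by these covers.
\end{definition}

This order is graded by $|F|$. It is not the Bruhat order on noncrossing permutations, which is also used in~\cite{BLW}. Since the Monk coefficients are nonnegative,
\begin{equation}\label{eq:order}
F\leq G\quad\Longleftrightarrow\quad [\fP_G]\,\omega_{i_1}\cdots\omega_{i_r}\fP_F>0\ \text{ for some $r\geq0$ and some }i_1,\dots,i_r.
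\end{equation}

\subsection{Flip graphs and counting problems}

\begin{definition}
The \textbf{flip graph} of an interval has the maximal chains as its vertices. Two chains are adjacent if they differ in exactly one element.
\end{definition}

Shellability and the Cohen--Macaulay property both pass to subintervals, and each implies that the flip graph is connected~\cite{Bj80}, \cite[Section~11]{Bj95}.

For questions of complexity, a forest is given by listing its trees up to the last nontrivial one, and integers are written in unary. We use one standard fact, the counting form of the Cook--Levin theorem~\cite[Chapters~6 and~17]{AB}. For each $f\in\sP$, one can compute from $\sigma$ in polynomial time a Boolean circuit with exactly $f(\sigma)$ satisfying inputs.

\section{Search labelings}\label{sec:3}

This section expresses the forest coefficients of a product as a number of labelings.

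\subsection{Packed posets}

\begin{definition}
An \textbf{alphabet} is a finite totally ordered set of \textbf{letters} with a weakly increasing map $\val$ to $\Z$. Let $Q$ be an alphabet with a second, partial, order, which we express by the words above and below. Let $Q_x$ consist of $x$ and the letters below it. We call $Q$ a \textbf{packed poset} if $\val(Q_x)$ is an interval of integers for every $x$. A letter with nothing below it is \textbf{terminal}.
\end{definition}

\begin{definition}
A \textbf{filling} of $Q$ is a map $\kappa:Q\to\Z_{>0}$ such that $\kappa(x)\leq\val(x)$ for all $x$, and $\kappa(x)\leq\kappa(y)$ whenever $x$ is above $y$. The second inequality must be strict if $x<y$. We set $K_Q=\sum_\kappa\prod_{y\in Q}x_{\kappa(y)}$.
\end{definition}

These are flagged $P$-partitions in the sense of~\cite{AsB,NTFlags}.

\begin{example}\label{ex:packed}
A forest $F$ is a packed poset, with its nodes ordered and valued by their keys, and $K_F=\fP_F$. A single letter of value $i$ gives $\omega_i$. A chain of $r$ letters of value $i$ gives $e_r(x_1,\dots,x_i)$ if the letters increase downward, and $h_r(x_1,\dots,x_i)$ if they decrease. A disjoint union of packed posets is packed, for any merging of the alphabets that respects values, and $K_{Q\sqcup Q'}=K_QK_{Q'}$.
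\end{example}

\begin{definition}
Let $z$ be a terminal letter of value $i$. Then $Q/z$ is the poset $Q\setminus\{z\}$ with the new values
\[
\val'(x)=\begin{cases}\min(\val(x),\,i-1)& x<z,\\ \max(\val(x)-1,\,i)& x>z.\end{cases}
\]
\end{definition}

Packedness says that consecutive letters of each $Q_x$ differ in value by at most one. Hence
\begin{equation}\label{eq:neighbor}
\text{a letter adjacent to $z$ in $Q_x$ has new value $i-1$ if it is smaller than $z$, and $i$ if it is larger.}
\end{equation}
The same holds for two consecutive letters of $Q_x$ on opposite sides of $z$, when $z\notin Q_x$. On each side of $z$, the new values are no farther apart than the old ones. Thus $Q/z$ is again packed. The next proof follows the computation of $T_i\fP_F$ in~\cite{NST}.

\begin{lemma}\label{lem:trim}
For $i\geq1$ we have $T_iK_Q=\sum_zK_{Q/z}$, summed over the terminal letters $z$ of value $i$.
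\end{lemma}

\begin{proof}
The polynomials $R_iK_Q$ and $R_{i+1}K_Q$ count the fillings that avoid $i$ and $i+1$, respectively, with the larger entries lowered by one. Replacing $i+1$ by $i$ maps the first family into the second and preserves these weights. The fillings missed are those with a letter $x$ such that $\kappa(x)=\val(x)=i$. So $x_iT_iK_Q$ counts the fillings that avoid $i+1$ and have such a letter.

Take one of them, and let $z$ be its smallest such letter. Every $y$ below $z$ has $\val(y)\geq\kappa(y)\geq i$. If $\val(y)=i+1$, then $y>z$, which forces the excluded entry $\kappa(y)=i+1$. By packedness, every $y$ below $z$ therefore has $\kappa(y)=\val(y)=i$. Then $y<z$, against the choice of $z$. So $z$ is terminal. Deleting $z$ and lowering the entries larger than $i+1$ gives a filling of $Q/z$.

Conversely, take a filling of $Q/z$, raise its entries larger than $i$ by one, and put $\kappa(z)=i$. The bounds $\kappa\leq\val$ hold, and all letters smaller than $z$ have entries less than $i$. It remains to check that $\kappa(x)\leq i$ when $x$ is above $z$ and $x>z$. The letter $y$ that follows $z$ in $Q_x$ has $\val'(y)=i$ by~\eqref{eq:neighbor}. Hence $\kappa(x)\leq\kappa(y)\leq i$.
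\end{proof}

\subsection{The coefficient formula}

\begin{definition}
A \textbf{search labeling} of a forest $G$ is a bijection $\lambda$ from its nodes to an alphabet such that
\begin{enumerate}
\item[(S1)] $\val\lambda(v)\in I(v)$ for every $v$;
\item[(S2)] $\lambda(v_L)<\lambda(v)$ and $\lambda(v)<\lambda(v_R)$, whenever these children exist.
\end{enumerate}
It \textbf{respects} a poset $Q$ on some of the letters if $\lambda^{-1}(x)$ is above $\lambda^{-1}(y)$ whenever $x$ is above $y$ in $Q$.
\end{definition}

\begin{theorem}\label{thm:coeff}
For a packed poset $Q$, the coefficient $[\fP_G]K_Q$ is the number of search labelings of $G$ by $Q$ that respect $Q$.
\end{theorem}

\begin{proof}
We may assume that $|G|=|Q|>0$, and we use induction. Let $p$ be a terminal node of $G$, with key $i$. In a labeling of the required kind, $z=\lambda(p)$ is terminal and has value $i$. By~\eqref{eq:trim} and Lemma~\ref{lem:trim}, it suffices to show that deleting $p$ is a bijection from the labelings with $\lambda(p)=z$ to the labelings of $G/i$ by $Q/z$.

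Write $I'(v)$ for the intervals of $G/i$. Suppose $v$ is incomparable with $p$. Then $I(v)$ lies in $[1,i-2]$ and $I'(v)=I(v)$, or $I(v)$ lies in $[i+2,\infty)$ and $I'(v)=I(v)-1$. In both cases (S1) at $v$ means the same thing before and after the deletion. Suppose instead that $v$ is above $p$. Then $I(v)=[a,b]$ contains $i$, and $I'(v)=[a,b-1]$. Put $x=\lambda(v)$.

Start from a labeling of $G$. If $x<z$, the path from $v$ to $p$ contains a right step by (S2). So $a\leq i-1$, and $\val'(x)\in[a,b-1]$. If $x>z$, the path contains a left step. So $b\geq i+1$, and again $\val'(x)\in[a,b-1]$. The other conditions are inherited.

Start from a labeling of $G/i$, and put $\lambda(p)=z$. Since $\val(x)-\val'(x)\in\{0,1\}$, we get $\val(x)\in[a,b]$. If $p=v_L$, then $a=i$, so $\val'(x)\geq i$ and $x>z$. If $p=v_R$, then $b=i$, so $\val'(x)\leq i-1$ and $x<z$. Finally, let a letter $w$ be above $z$ in $Q$. By~\eqref{eq:neighbor}, some $y\in Q_w\setminus\{z\}$ has new value $i-1$ or $i$. Only ancestors of $p$ have these numbers in $I'$. Hence $\lambda^{-1}(y)$ is above $p$, and so is $\lambda^{-1}(w)$.
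\end{proof}

\begin{example}
Let $F$ have two isolated nodes with keys $1$ and $3$, and let $G$ be the zigzag with word $\Ls\Rs\Ls$ and smallest key $1$. Represent $h_2(x_1,x_2)$ by a letter $b$ above a letter $a<b$, both of value $2$. Read from the top, the labelings are $(3,1,b,a)$ and $(b,1,3,a)$. This is the coefficient $2$ found in~\cite{BLW}.
\end{example}

\section{The subword property}\label{sec:4}

This section characterizes the order by embeddings. It then uses embeddings to tell flip classes apart.

\subsection{Embeddings}

\begin{definition}
An \textbf{embedding} $\varphi:F\to G$ is an injective map of nodes such that
\begin{enumerate}
\item[(E1)] $\gamma(x)\in I(\varphi(x))$ for every $x$;
\item[(E2)] if $y=x_L$ (respectively $y=x_R$), then $\varphi(y)$ is below $\varphi(x)$, and the path between them contains a left (respectively right) step.
\end{enumerate}
\end{definition}

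Condition (E1) says that $G$ has a node with key $\gamma(x)$, and that $\varphi(x)$ is this node or one of its ancestors. By (E2), an embedding preserves the ancestor relation. It follows that $I(x)\subseteq I(\varphi(x))$, which is the form of (E1) stated in the introduction. It also follows that a composite of embeddings is an embedding.

\begin{lemma}\label{lem:induced}
Let $\lambda$ be a search labeling of $G$ whose alphabet contains the packed poset $F$. If $\lambda$ respects $F$, then $\lambda^{-1}$ restricts to an embedding $F\to G$.
\end{lemma}

\begin{proof}
Condition (E1) is (S1). If $y=x_L$, then $y<x$. Labels increase along right steps, so the path from $\lambda^{-1}(x)$ to $\lambda^{-1}(y)$ contains a left step. The case $y=x_R$ is symmetric.
\end{proof}

\subsection{Sorting an embedding}

In this subsection we identify the nodes of $F$ with their keys.

\begin{definition}
Let $\varphi:F\to G$ be an embedding, and let $\varphi(x)$ be above $\varphi(y)$. The pair $(x,y)$ is an \textbf{inversion} in either of two cases: the path between the images has only left steps and $x<y$, or it has only right steps and $x>y$.
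\end{definition}

By (E2), the two members of an inversion are incomparable in $F$.

\begin{lemma}\label{lem:sort}
If $F$ embeds in $G$, then it has an embedding without inversions.
\end{lemma}

\begin{proof}
Choose an embedding $\varphi$ that maximizes $\sum_x x\,\gamma(\varphi(x))$. Suppose it has an inversion, and let $m$ be the smallest key that occurs in one. Put
\begin{align*}
A&=\{y:\text{$\varphi(m)$ is reached from $\varphi(y)$ by one or more right steps}\},\\
B&=\{y:\text{$\varphi(y)$ is reached from $\varphi(m)$ by one or more left steps}\}.
\end{align*}
The partner of $m$ in an inversion is larger than $m$, so it lies in $A\cup B$. Let $y=\max(A\cup B)$. Then $y>m$, and $y$ forms an inversion with $m$. Exchanging the images of $m$ and $y$ increases the sum. We show that it gives an embedding, which is a contradiction.

Call the two images $p$ and $q$, with $p$ above $q$. Suppose $\varphi(z)$ lies strictly between them. Then $z\in A\cup B$, so $z<y$, and $z$ forms an inversion with $y$. Hence $z>m$, and $z$ also forms an inversion with $m$. So $z$ is incomparable in $F$ with both $m$ and $y$.

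(Case I) Let $y\in B$, so that $\varphi(m)=p$ and $\varphi(y)=q$. The interval $I(q)$ is an initial segment of $I(p)$ and contains $y$. It therefore contains $m$, and (E1) survives the exchange. Only two kinds of edges of $F$ have their paths shortened, and these paths lose only left steps.

First, let $c$ be the parent of $y$. Then $\varphi(c)$ is above $p$, by the remark on $z$. If $y=c_L$, then $c>y$, so $c\notin A$. Thus the path from $\varphi(c)$ to $p$ contains a left step.

Second, let $m'$ be a child of $m$. Since $m$ and $y$ are incomparable, we have $m'<y$, and so $m'\in I(q)$. Then $\varphi(m')$ is comparable with $q$, and it is below $q$ by the remark on $z$. Suppose $m'=m_L$ and the path from $q$ to $\varphi(m')$ has only right steps. Then $(y,m')$ is an inversion with $m'<m$, which is impossible.

(Case II) Let $y\in A$, so that $\varphi(y)=p$ and $\varphi(m)=q$. Now $I(q)$ is a final segment of $I(p)$ and contains $m$. It therefore contains $y$, and (E1) survives. The shortened paths lose only right steps.

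First, let $c$ be the parent of $m$. Then $\varphi(c)$ is above $p$. Suppose $m=c_R$ and the path from $\varphi(c)$ to $p$ has only left steps. Then $(c,y)$ is an inversion with $c<m$, which is impossible.

Second, let $y'$ be a child of $y$. Then $y'>m$, so $y'\in I(q)$ and $\varphi(y')$ is below $q$. If $y'=y_R$, then $y'>y$, so $y'\notin B$. Thus the path from $q$ to $\varphi(y')$ contains a right step.
\end{proof}

\begin{theorem}[Subword property]\label{thm:subword}
We have $F\leq G$ if and only if $F$ embeds in $G$.
\end{theorem}

\begin{proof}
Suppose $F\leq G$. By~\eqref{eq:order} and Theorem~\ref{thm:coeff}, $G$ has a search labeling that respects $F$, by the union of $F$ and some isolated letters. Lemma~\ref{lem:induced} gives an embedding.

Conversely, let $\varphi$ be an embedding without inversions. We extend it to a search labeling by real numbers, the value of a number being the nearest integer. Put $\lambda(\varphi(x))=x$. Call the other nodes of $G$ free. Choose positive numbers $\varepsilon_u$ for the free nodes, with sum less than $1/2$, which together with $1$ are linearly independent over $\mathbb{Q}$. Working from the top, give a free node $u$ the label
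\[
\lambda(u)=\begin{cases}
\gamma(u)+\varepsilon_u & \text{if $u$ is a root},\\
\min(\gamma(u),\lambda(v))-\varepsilon_u & \text{if $u=v_L$},\\
\max(\gamma(u),\lambda(v))+\varepsilon_u & \text{if $u=v_R$}.
\end{cases}
\]
The labels are distinct. Condition (S1) holds by induction, because $I(v_L)$ and $I(v_R)$ are an initial and a final segment of $I(v)$. Condition (S2) holds for every step that ends at a free node. It also holds for every step between two images, since there are no inversions.

There remains a step from a free node $u$ to an image $\varphi(y)$. By symmetry, let it be a left step, so that $y<\gamma(u)$. If $\val\lambda(u)\geq\gamma(u)$, then $y<\lambda(u)$. Otherwise $u=v_L$ for some $v$, and $\val\lambda(v)=\val\lambda(u)<\gamma(v)$. If $v$ is free, the same reasoning applies to it. Continuing upward, we reach an image $\varphi(x)$ with $x=\val\lambda(u)$, and the path from $\varphi(x)$ to $\varphi(y)$ has only left steps. Hence $y<x$, and again $y<\lambda(u)$.

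By Theorem~\ref{thm:coeff}, $\fP_G$ occurs in $\fP_F\prod_{u\text{ free}}\omega_{\val\lambda(u)}$. So $F\leq G$.
\end{proof}

\begin{example}
Let $F$ and $G$ be zigzags whose terminal nodes have the same key. The theorem says that $F\leq G$ exactly when the word of $F$ is a subword of the word of $G$. This is the subword order, whose intervals are shellable~\cite{Bj90}.
\end{example}

\subsection{Maximal chains}

A \textbf{framing} of a maximal chain $F=H_0\lessdot H_1\lessdot\cdots\lessdot H_r=G$ is a choice of embeddings $H_{k-1}\to H_k$. Framings exist by Theorem~\ref{thm:subword}, and each has a composite $F\to G$. We first show that the embeddings of Lemma~\ref{lem:induced} arise in this way. The construction in the next lemma is the parking procedure of~\cite{NT}. Deletion of letters from insertion words is also used in~\cite{Bansal}.

\begin{lemma}\label{lem:delete}
Let $\lambda$ be a search labeling of $G$, and let $S$ be a set of its letters. There is a forest $H$ with a search labeling $\mu$ by $S$ such that $\psi=\lambda^{-1}\mu$ is an embedding $H\to G$.
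\end{lemma}

\begin{proof}
Choose $x\in S$ such that no other letter of $S$ labels a node above $v=\lambda^{-1}(x)$. By induction we have $H$, $\mu$ and $\psi$ for $S\setminus\{x\}$. Every $\psi(u)$ that is comparable with $v$ lies below $v$. Let $i=\val(x)$.

If $i$ is not a key of $H$, put $j=i$. Otherwise $i\in I(u)=[a,b]$ for a root $u$ of $H$. In that case put $j=a-1$ if $x<\mu(u)$, and $j=b+1$ if $x>\mu(u)$.

We claim that $j\in I(v)$. This is clear when $j=i$. Otherwise $I(\psi(u))$ contains $[a,b]$ and meets $I(v)$, so $\psi(u)$ is below $v$. If $x<\mu(u)$, the path from $v$ to $\psi(u)$ contains a right step. Hence $\min I(v)<a$ and $j\in I(v)$. The case $x>\mu(u)$ is symmetric.

Add to $H$ a root with key $j$ and label $x$. Its children are the roots of the trees containing the keys $j-1$ and $j+1$, where these exist. Its interval contains $i$, which is (S1). Its left child $u'$ satisfies $\mu(u')<x$: either $\val\mu(u')<j\leq i$, or $j=b+1$ and $u'=u$. The right child is symmetric, so (S2) holds.

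Send the new root to $v$. Then (E1) holds by the claim. For a child $u'$, the interval $I(\psi(u'))$ contains a number adjacent to $j\in I(v)$. So $\psi(u')$ is comparable with $v$, and hence below it. The labels of $v$ and $\psi(u')$ are $x$ and $\mu(u')$. As in Lemma~\ref{lem:induced}, the path between them contains the step required by (E2).
\end{proof}

\begin{proposition}\label{prop:realize}
Every embedding $\varphi:F\to G$ obtained from Lemma~\ref{lem:induced} is the composite of a framed maximal chain of $[F,G]$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:delete} to remove the letters outside $F$ one at a time. This gives embeddings $H_0\to\cdots\to H_r=G$ that match equal labels. Each step is a cover, by Theorem~\ref{thm:subword}. It remains to see that $H_0=F$.

The labels of $H_0$ have distinct values. By (S1), the values in the subtree at a node $v$ therefore fill $I(v)$. So the value of each label is the key of its node. Thus $H_0$ and $F$ have the same keys, and the composite agrees with $\varphi$ on keys. This map preserves the ancestor relation for both forests, which determines the forest. Indeed, the root on an interval of keys is the key whose image is above all the others, and the same rule applies to the two subintervals.
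\end{proof}

\begin{definition}
Two embeddings $\varphi,\varphi':F\to G$ are \textbf{close} if, for every upper set $U$ of $G$, each of $\varphi^{-1}(U)$ and $\varphi'^{-1}(U)$ has at most two elements outside the other.
\end{definition}

\begin{proposition}\label{prop:flip}
Let $\chi$ be a function on the embeddings $F\to G$ that takes equal values on close embeddings. Then the value of $\chi$ on the composite of a framed maximal chain depends only on the flip component of the chain.
\end{proposition}

\begin{proof}
Let $\psi,\psi':H\to H'$ be embeddings with $|H'|-|H|\leq2$, and let $V$ be an upper set of $H'$. Let $C$ be the set of nodes of $H$ whose keys are keys of nodes in $V$. All but at most two keys of $H'$ are keys of $H$, so $|C|\geq|V|-2$. By (E1), both $\psi^{-1}(V)$ and $\psi'^{-1}(V)$ contain $C$. Both have at most $|V|$ elements. Hence $\psi$ and $\psi'$ are close.

Closeness is preserved by composing with a fixed embedding on either side. This is because embeddings are injective and pull upper sets back to upper sets. So the composite is replaced by a close one if we change a single embedding in a framing. The same is true if we change one element of the chain together with the two adjacent embeddings. These two operations connect all framed chains in a flip component.
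\end{proof}

\section{Universality}\label{sec:5}

This section encodes a system of equations in zeros and ones by a pair of forests, and deduces the main results.

\subsection{Shuffles as Pieri coefficients}

For a composition $\alpha=(a_1,\dots,a_k)$, put
\[
w(\alpha)=\Ls^{a_1-1}\,\Rs\,\Ls^{a_2-1}\,\Rs\cdots\Rs\,\Ls^{a_k-1}.
\]
The right steps cut a path with this word into \textbf{blocks} of $a_1,\dots,a_k$ nodes.

\begin{definition}\label{def:gadget}
Let $\alpha^1,\dots,\alpha^q$ and $\beta$ be nonempty compositions with $|\beta|=\sum_j|\alpha^j|=N$. Let $\beta$ have $s+1$ parts, and put
\[
M=N+2q-1,\qquad i=s+M,\qquad r=M-q.
\]
Let $G$ be the zigzag with smallest key $1$ and word $w(\beta)\,\Ls\,\Rs^{M-1}$. Its first $N$ nodes form the \textbf{head}. The other nodes $u_1,\dots,u_M$ form the \textbf{tail}, and $I(u_t)=[s+t,i]$.

Let $F$ have $q$ nontrivial trees $Z_1,\dots,Z_q$, where $Z_j$ is a zigzag with word $w(\alpha^j)\,\Ls$. Their keys are placed from left to right in $[s+1,i]$, with one integer skipped between consecutive trees. The $N$ nonterminal nodes of $F$ are called \textbf{inner}.
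\end{definition}

A \textbf{shuffle} is an ordering of the inner nodes that lists each $Z_j$ from the top down. Its \textbf{pattern} has an $\Ls$ for each decrease of keys and an $\Rs$ for each increase.

\begin{proposition}\label{prop:shuffle}
Every embedding $F\to G$ maps the inner nodes bijectively onto the head. The coefficient $[\fP_G]\,\fP_F\,e_r(x_1,\dots,x_i)$ is the number of shuffles with pattern $w(\beta)$. Each such shuffle is the restriction to the head of a search labeling that respects $F$.
\end{proposition}

\begin{proof}
The last step of each $Z_j$ is a left step, and the tail has only right steps. By (E2), every inner node is therefore sent into the head. Both sets have $N$ elements.

Apply Theorem~\ref{thm:coeff} to the union of $F$ and a chain $z_1<\cdots<z_r$ of value $i$, with $z_1$ on top and larger than all letters of $F$. By Lemma~\ref{lem:induced} and (S2), the head of a labeling carries a shuffle with pattern $w(\beta)$. The tail carries the remaining letters in increasing order. These are the terminal nodes $t_1,\dots,t_q$ of the $Z_j$, followed by $z_1,\dots,z_r$.

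Conversely, this recipe applied to any such shuffle respects the poset. It satisfies (S1), because all values lie in $[s+1,i]$ and $\gamma(t_j)\geq s+j$. For (S2), only the left step into $u_1$ needs attention. The last letter of the shuffle is the parent of some $t_j$. It is larger than $t_j$, and hence larger than $t_1$.
\end{proof}

By the shuffle product formula~\cite{Gessel}, this number is the coefficient of the fundamental quasisymmetric function indexed by $\beta$ in the product of those indexed by $\alpha^1,\dots,\alpha^q$. So every coefficient of that kind is a Pieri coefficient.

\subsection{Linear systems as shuffles}

Consider a system
\begin{equation}\label{eq:system}
\sum_{j=1}^my_j=n,\qquad \sum_{j=1}^mA_{ej}y_j=d_e\quad(1\leq e\leq p),\qquad y\in\{0,1\}^m.
\end{equation}
Here all data are nonnegative integers, $n\leq m$, and $d_e\leq\sum_jA_{ej}$. Put $k=p+3$ and
\begin{align*}
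\alpha^j=(a^j_1,\dots,a^j_k)&=(1,\ 3,\ 1+A_{1j},\ \dots,\ 1+A_{pj},\ 1)\qquad(1\leq j\leq m),\\
(c_1,\dots,c_k)&=(n,\ 3n,\ n+d_1,\ \dots,\ n+d_p,\ n).
\end{align*}
Let $\alpha^{m+1}=(1,\dots,1)$ have $k+1$ parts. Write $a_t=\sum_{j\leq m}a^j_t$, so that $a_t\geq c_t$, and set $a_0=c_0=c_{k+1}=0$. Define
\[
\beta=(b_0,\dots,b_k),\qquad b_t=1+(a_t-c_t)+c_{t+1}.
\]
Then $|\beta|=\sum_{j\leq m+1}|\alpha^j|$. Let $F,G,i,r$ be given by Definition~\ref{def:gadget}, with $q=m+1$.

\begin{definition}
A \textbf{level function} is a map from the inner nodes to $\{0,\dots,k\}$ that takes each value $t$ exactly $b_t$ times. It must increase weakly down each $Z_j$, and strictly along right steps.
\end{definition}

\begin{lemma}\label{lem:level}
Level functions are in bijection with the solutions of~\eqref{eq:system}. For a solution $y$ and $j\leq m$, the $t$-th block of inner nodes of $Z_j$ has the constant level $t-y_j$.
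\end{lemma}

\begin{proof}
The tree $Z_{m+1}$ has $k$ right steps, so it has one inner node on each level. Let $j\leq m$. The $t$-th block of $Z_j$ is preceded by $t-1$ right steps and followed by $k-t$. Its nodes therefore have level $t-1$ or $t$. Let $g^j_t$ of them have level $t-1$. Strictness gives
\begin{equation}\label{eq:stair}
g^j_{t+1}>0\quad\Longrightarrow\quad g^j_t=a^j_t.
\end{equation}
Put $g_t=\sum_jg^j_t$ and $g_0=g_{k+1}=0$. Level $t$ has $1+(a_t-g_t)+g_{t+1}$ nodes. By induction on $t$, the levels have the prescribed sizes exactly when $g_t=c_t$ for all $t$.

The first and last blocks are single nodes, and $g^j_k\leq g^j_1$ by~\eqref{eq:stair}. Since $c_1=c_k$, we must have $g^j_k=g^j_1$ for every $j$. Call this common value $y_j$. By~\eqref{eq:stair}, we get $g^j_t=y_ja^j_t$ for all $t$. The equations $g_t=c_t$ are now equivalent to~\eqref{eq:system}. Conversely, the levels $t-y_j$ of any solution satisfy all the conditions.
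\end{proof}

\begin{theorem}\label{thm:system}
Let $\nu$ be the number of solutions of~\eqref{eq:system}. Then
\begin{enumerate}
\item $[\fP_G]\,\fP_F\,e_r(x_1,\dots,x_i)=\nu$;
\item $F\leq G$ if and only if $\nu>0$;
\item the flip graph of $[F,G]$ has at least $\nu$ components.
\end{enumerate}
\end{theorem}

\begin{proof}
Number the blocks of the head $0,\dots,k$. Given an embedding $\varphi:F\to G$, assign to each inner node the number of the block that contains its image. By Proposition~\ref{prop:shuffle} and (E2), this is a level function. So $\varphi$ determines a solution $\chi(\varphi)$.

(1) A shuffle with pattern $w(\beta)$ gives a level function in the same way. It is recovered from that function by listing each level in decreasing order. Conversely, list the levels of any level function in this manner. The result is a shuffle, because nodes of $Z_j$ on one level are joined by left steps. The node of $Z_{m+1}$ on level $t$ is smaller than its node on level $t+1$. So the smallest node of level $t$ is smaller than the largest node of level $t+1$, and the pattern is $w(\beta)$. Now apply Proposition~\ref{prop:shuffle} and Lemma~\ref{lem:level}.

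(2) By the last paragraph and Proposition~\ref{prop:shuffle}, every solution equals $\chi(\varphi)$ for an embedding $\varphi$ obtained from Lemma~\ref{lem:induced}. So an embedding exists exactly when $\nu>0$, and Theorem~\ref{thm:subword} applies.

(3) Let $U$ be the union of the blocks $0$ and $1$ of the head, and let $y=\chi(\varphi)$. By Lemma~\ref{lem:level}, the three nodes in the second block of $Z_j$ all lie in $\varphi^{-1}(U)$ if $y_j=1$. None of them does if $y_j=0$. Hence $\chi$ takes equal values on close embeddings. By Proposition~\ref{prop:flip}, it induces a map from flip components to solutions. This map is surjective by Proposition~\ref{prop:realize}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Universality]\label{thm:universal}
For every $f\in\sP$, there is a polynomial-time algorithm that computes from $\sigma$ a forest $F$, a zigzag $G$ and integers $i,r$ with the following properties. We have $[\fP_G]\,\fP_F\,e_r(x_1,\dots,x_i)=f(\sigma)$. We have $F\leq G$ exactly when $f(\sigma)>0$. The flip graph of $[F,G]$ has at least $f(\sigma)$ components. The same holds with $h_r$ in place of $e_r$.
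\end{theorem}

\begin{proof}
Compute a circuit with $f(\sigma)$ satisfying inputs, made of NAND gates. Introduce a variable in $\{0,1\}$ for each input and for the output of each gate. For a gate with inputs $a,b$ and output $c$, introduce one more variable $d$ and the equation
\[
a+b+2c+d=3.
\]
It can be solved for $d\in\{0,1\}$ exactly when $c=1-ab$, and then $d$ is unique. Add an equation setting the output of the circuit to $1$. If there are $n$ variables so far, add for each variable $y$ a new variable $\bar y$ and the equation $y+\bar y=1$. The $2n$ variables then sum to $n$ in every solution. We obtain a system~\eqref{eq:system} with $f(\sigma)$ solutions and bounded coefficients. The associated forests have polynomial size, and Theorem~\ref{thm:system} gives the statement for $e_r$.

For $h_r$, reflect both forests, replacing each key $\gamma$ by $|G|+1-\gamma$. Replace the values of letters in the same way, and reverse their order. This exchanges left and right, and it preserves search labelings and embeddings. By Theorem~\ref{thm:subword}, it carries $[F,G]$ isomorphically to the reflected interval. The chain representing $e_r(x_1,\dots,x_i)$ becomes the chain representing $h_r(x_1,\dots,x_{|G|+1-i})$. So Theorem~\ref{thm:coeff} gives the same coefficient.
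\end{proof}

\begin{corollary}
The $e$-Pieri coefficients, the $h$-Pieri coefficients and the structure constants of forest polynomials are each $\sP$-complete under parsimonious reductions. For each of them, deciding whether a coefficient is nonzero is $\NP$-complete. Deciding whether $F\leq G$ is $\NP$-complete. All of this remains true when $G$ is a zigzag.
\end{corollary}

\begin{proof}
Search labelings and embeddings can be checked in polynomial time. So Theorems~\ref{thm:coeff} and~\ref{thm:subword} place these problems in $\sP$ and $\NP$. Hardness is Theorem~\ref{thm:universal}. It applies to structure constants because $h_r(x_1,\dots,x_i)$ is the forest polynomial of the zigzag with word $\Ls^{r-1}$ and smallest key $i$.
\end{proof}

The next statement is the only one that depends on the preprint~\cite{Flags}. Its Theorem~1.1 asserts that the Schubert structure constants $c_{uv}^w$ of the complete flag variety form a function in $\sP$.

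\begin{corollary}
From permutations $u,v,w$ one can compute, in polynomial time, forests $F,G$ and integers $i,r$ such that $c_{uv}^w=[\fP_G]\,\fP_F\,h_r(x_1,\dots,x_i)$.
\end{corollary}

\begin{remark}
The large number of terminal nodes in our construction is necessary, unless $\mathsf{P}=\NP$. Suppose $F$ and $H$ have at most $t$ terminal nodes in total. Then $Q=F\sqcup H$ has at most $(|Q|+1)^t$ subsets that are closed downward. A labeling respects $Q$ exactly when the labels of every subtree form such a subset. We can therefore count the labelings by dynamic programming, recording for each node of $G$ this subset and the label of the node. For fixed $t$, this computes $[\fP_G]\,\fP_F\fP_H$ in polynomial time.
\end{remark}

\subsection{Shellability}

\begin{theorem}\label{thm:shell}
For each $n\geq1$ there are a zigzag $G$ with $24n+9$ nodes and an interval $[F,G]$ of rank $12n+4$ whose flip graph has at least $\binom{2n}{n}$ components. Neither $[F,G]$ nor $[\varnothing,G]$ is shellable, and neither is Cohen--Macaulay over any field. In particular, \cite[Conjecture~C]{Bansal} is false.
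\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:system} with $m=2n$ and $p=0$. The system has $\binom{2n}{n}\geq2$ solutions. We have $N=10n+4$, $q=2n+1$ and $M=14n+5$. So $|G|=N+M=24n+9$, and the rank is $M-q=12n+4$. Either property, for either interval, would make the flip graph of $[F,G]$ connected.
\end{proof}

\begin{example}\label{ex:small}
Smaller failures exist. We describe a forest by its code, whose $\ell$-th entry counts the nodes $v$ with $\min I(v)=\ell$. Let $F$ have code $0300021$ and let $G$ have code $231102$. In terms of leaves, the nontrivial trees are
\[
F:\ ((2\,3)\,4)\,5\ \text{ and }\ (6\,(7\,8))\,9,\qquad
G:\ \Bigl(1\,\bigl(\bigl((2\,(3\,(4\,5)))\,((6\,7)\,8)\bigr)\,9\bigr)\Bigr)\,10.
\]
The top four nodes of $G$ have keys $9,1,8,5$ and form a path with word $\Ls\Rs\Ls$. An embedding must fill this path with the nodes of $F$ that have keys $3,4,6,8$. The possible orders are
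\[
(4,3,8,6),\quad(4,8,3,6),\qquad\quad(8,4,6,3),\quad(8,6,4,3).
\]
The two shuffles that would join the first pair to the second violate (E2). Listing lower covers, and using Theorem~\ref{thm:subword} to keep those above $F$, gives the whole interval.
\begin{center}
\begin{tikzpicture}[x=1.9cm,y=1.1cm,every node/.style={font=\small}]
\node (G) at (0,3) {$231102$};
\node (F) at (0,0) {$0300021$};
\node (a1) at (-3,2) {$0311021$};
\node (a2) at (-2,2) {$031022$};
\node (a3) at (-1,2) {$030302$};
\node (e1) at (-3,1) {$0310021$};
\node (e2) at (-2,1) {$0301021$};
\node (e3) at (-1,1) {$030022$};
\node (b1) at (1,2) {$230102$};
\node (b2) at (2,2) {$231002$};
\node (b3) at (3,2) {$2311001$};
\node (d1) at (1,1) {$040012$};
\node (d2) at (2,1) {$0401011$};
\node (d3) at (3,1) {$0410011$};
\foreach \v in {a1,a2,a3,b1,b2,b3} \draw[gray] (G)--(\v);
\foreach \v in {e1,e2,e3,d1,d2,d3} \draw[gray] (F)--(\v);
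\draw[blue,thick] (a1)--(e1) (a1)--(e2) (a2)--(e1) (a2)--(e3) (a3)--(e2) (a3)--(e3);
\draw[red,thick] (b1)--(d1) (b1)--(d2) (b2)--(d1) (b2)--(d3) (b3)--(d2) (b3)--(d3);
\end{tikzpicture}
\end{center}
Its proper part is a disjoint union of two hexagons. This finite check is not used in any proof above, and we do not claim that the example is the smallest.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB}
S.~Arora and B.~Barak,
\emph{Computational Complexity: A Modern Approach},
Cambridge University Press, 2009.

\bibitem{AsB}
S.~Assaf and N.~Bergeron,
\emph{Flagged $(\mathcal{P},\rho)$-partitions},
European J. Combin. \textbf{86} (2020), 103085.

\bibitem{ABB}
J.-C.~Aval, F.~Bergeron, and N.~Bergeron,
\emph{Ideals of quasi-symmetric functions and super-covariant polynomials for $S_n$},
Adv. Math. \textbf{181} (2004), 353--367.

\bibitem{BLW}
H.~Bai, S.~X.~Li, and D.~G.~L.~Wang,
\emph{Monk and Pieri rules for forest polynomials},
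arXiv:2611.11321 (2026).

\bibitem{Bansal}
R.~Bansal,
\emph{A quasisymmetric analogue of the Bruhat order},
arXiv:2611.02210 (2026).

\bibitem{QFl}
N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari,
\emph{The quasisymmetric flag variety: A toric complex on noncrossing partitions},
Forum Math. Pi \textbf{14} (2026), e18.

\bibitem{Bj80}
A.~Bj\"orner,
\emph{Shellable and Cohen--Macaulay partially ordered sets},
Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{Bj90}
A.~Bj\"orner,
\emph{The M\"obius function of subword order},
in \emph{Invariant Theory and Tableaux}, IMA Vol. Math. Appl., vol.~19, Springer, 1990, pp.~118--124.

\bibitem{Bj95}
A.~Bj\"orner,
\emph{Topological methods},
in \emph{Handbook of Combinatorics}, Elsevier, 1995, pp.~1819--1872.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter Groups},
Grad. Texts in Math., vol.~231, Springer, 2005.

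\bibitem{BW}
A.~Bj\"orner and M.~Wachs,
\emph{Bruhat order of Coxeter groups and shellability},
Adv. Math. \textbf{43} (1982), 87--100.

\bibitem{BBL}
P.~Bose, J.~F.~Buss, and A.~Lubiw,
\emph{Pattern matching for permutations},
Inform. Process. Lett. \textbf{65} (1998), 277--283.

\bibitem{Gessel}
I.~M.~Gessel,
\emph{Multipartite $P$-partitions and inner products of skew Schur functions},
Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{Lam}
T.~Lam,
\emph{A combinatorial rule for Schubert multiplication},
arXiv:2612.22673 (2026).

\bibitem{MS}
P.~R.~W.~McNamara and E.~Steingr\'imsson,
\emph{On the topology of the permutation pattern poset},
J. Combin. Theory Ser. A \textbf{134} (2015), 1--35.

\bibitem{Monk}
D.~Monk,
\emph{The geometry of flag manifolds},
Proc. London Math. Soc. (3) \textbf{9} (1959), 253--286.

\bibitem{NST}
P.~Nadeau, H.~Spink, and V.~Tewari,
\emph{Quasisymmetric divided differences},
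arXiv:2406.01510 (2024).

\bibitem{NT}
P.~Nadeau and V.~Tewari,
\emph{Forest polynomials and the class of the permutahedral variety},
Adv. Math. \textbf{453} (2024), 109834.

\bibitem{NTFlags}
P.~Nadeau and V.~Tewari,
\emph{$P$-partitions with flags and back stable quasisymmetric functions},
Combin. Theory \textbf{4} (2024), no.~2, Paper No.~4.

\bibitem{PR}
I.~Pak and C.~Robichaux,
\emph{Vanishing of Schubert coefficients in probabilistic polynomial time},
preprint (2025).

\bibitem{Samuel}
M.~J.~Samuel,
\emph{A Littlewood--Richardson rule for forest polynomials},
arXiv:2606.23876 (2026).

\bibitem{Sottile}
F.~Sottile,
\emph{Pieri's formula for flag manifolds and Schubert polynomials},
Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 89--110.

\bibitem{WH}
M.~K.~Warmuth and D.~Haussler,
\emph{On the complexity of iterated shuffle},
J. Comput. System Sci. \textbf{28} (1984), 345--358.

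\bibitem{Flags}
\emph{The weight of three flags},
preprint, arXiv:2612.45309.

\end{thebibliography}
\end{document}
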